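\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\V}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Ricci curvature and subquadratic volume growth]{On the rigidity of manifolds with nonnegative Ricci curvature and subquadratic volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two rigidity theorems of Zhu Ye for an open $n$-manifold $M$ with $\Ric\geq0$ whose infimum of volume growth order is less than $2$. The first says that if the universal cover has Euclidean volume growth, then $M$ is flat and its soul has codimension one. The second says that if $M$ carries a nonconstant harmonic function of linear growth, then it is the product of a line and a compact manifold. The proofs use only classical analysis on smooth manifolds, with no Gromov-Hausdorff limits, and they work whenever $\liminf_{R\to\infty}R^{-2}\V(B_R(p))=0$.
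\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an open (connected, complete and noncompact) $n$-manifold with $\Ric\geq0$, and fix $p\in M$. By theorems of Yau \cite{Yau} and Bishop \cite{Bishop}, there is a constant $c>0$ with
\[
cR\leq \V(B_R(p))\leq\omega_nR^n\quad\text{for all }R\geq1,
\]
where $\omega_n$ denotes the volume of the Euclidean unit ball. One speaks of \emph{linear volume growth} when the left inequality can be reversed up to a constant factor. When the right one can, $M$ has \emph{Euclidean volume growth}, or is \emph{noncollapsed}.

This paper gives simpler proofs of two rigidity theorems of Ye \cite{Ye2} for manifolds near the linear end of this range. Their hypothesis involves the following exponent.

\begin{defn}[\cite{Ye2}]
The \emph{infimum of volume growth order} of $M$ is
\[
\mathrm{IV}(M)=\inf\Big\{s>0\ \Big|\ \liminf_{R\to\infty}R^{-s}\,\V(B_R(p))=0\Big\}.
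\]
\end{defn}

Ye assumes that $\mathrm{IV}(M)<2$. We need only the weaker condition
\begin{equation}\label{subquad}
\liminf_{R\to\infty}\frac{\V(B_R(p))}{R^2}=0,
\end{equation}
which is independent of $p$. The first theorem is:

\begin{mainthm}\label{thmA}
Let $M$ be an open $n$-manifold with $\Ric\geq0$. Suppose that $\mathrm{IV}(M)<2$, or more generally that \eqref{subquad} holds. Then the following are equivalent:
\begin{enumerate}
\item the Riemannian universal cover $\tilde M$ is noncollapsed;
\item $M$ is flat and its soul has dimension $n-1$.
\end{enumerate}
\end{mainthm}

As observed in \cite{Ye2}, quadratic growth cannot be allowed: take the product of a flat torus and a noncollapsed surface of positive curvature.

Ye proved Theorem \ref{thmA} for linear volume growth in \cite{Ye1} and for $\mathrm{IV}(M)<2$ in \cite{Ye2}. The latter proof finds an equivariant asymptotic cone of $\tilde M$ with an orbit of box dimension greater than $n-2$. It then applies the metric cone, splitting and codimension two theorems of Cheeger-Colding \cite{CC96,CC97} and the volume convergence theorem of Colding \cite{Colding97}. More recently, Huang-Huang obtained:

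\begin{thm}[\cite{HH}]\label{thmHH}
If an open $n$-manifold $M$ with $\Ric\geq0$ has $\mathrm{IV}(M)<3$ and $\tilde M$ is noncollapsed, then $\tilde M$ has an isometric $\R^{n-2}$ factor.
\end{thm}

Theorem \ref{thmA} under \eqref{subquad} can also be deduced from Theorem \ref{thmHH}, so our contribution is the proof and not the statement. The argument in \cite{HH} uses Cheeger-Colding theory together with Pan's critical rescaling and the slicing theorem of Cheeger-Naber. We use none of these results.

Here is the idea of our proof. Write $\tilde M=\R^k\times N^m$, where $N$ has no nonzero parallel vector field. The cases $m\leq2$ are elementary. If $m\geq3$, let $G$ be the Green function of $N$ and consider
\[
u=G^{-\frac m{m-2}}|\nabla G|^2,
\]
cut off near the pole. Euclidean volume growth makes $\int_N\Delta u$ finite and negative. By the Bochner formula, $\Delta u$ measures how far $\nabla G$ is from being parallel. Since $N$ has no parallel field, $\Delta u$ therefore controls $u$ itself along the orbits of the isometry group. This lets us sum $u$, times a bump function on $\R^k$, over the deck group. We obtain a nonnegative function on $M$ whose Laplacian in the directions of $N$ has negative integral, and one integration by parts shows that \eqref{subquad} forbids this.

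The function $u$ and its Bochner identity \eqref{bochner} come from Colding's work on monotonicity formulas \cite{Colding12}; we prove what we need about them. The step that appears to be new is the summation of $u$ over the deck group, which rests on Proposition \ref{orbit}.

The second theorem concerns harmonic functions $f$ of \emph{linear growth}, that is, with $|f|\leq C(1+d(p,\cdot))$. Sormani \cite{Sormani} showed that a manifold with $\Ric\geq 0$ and linear volume growth splits if it carries a nonconstant harmonic function of polynomial growth. Ye \cite{Ye2} proved the case $\mathrm{IV}(M)<2$ of the following.

\begin{mainthm}\label{thmB}
Let $M$ be an open manifold with $\Ric\geq0$ that satisfies \eqref{subquad}. Then $M$ carries a nonconstant harmonic function of linear growth exactly when it is isometric to $\R\times N$ with $N$ compact.
\end{mainthm}

The proof in \cite{Ye2} combines a theorem of Cheeger-Colding-Minicozzi \cite{CCM}, critical rescaling and Gigli's splitting theorem \cite{Gigli}. Here it takes a few lines, by the integration by parts already used for Theorem \ref{thmA}. Ye also proves a volume growth gap and an extension of Theorem \ref{thmA} for manifolds all of whose asymptotic cones split off $\R^k$. We neither use nor reprove those two statements about asymptotic cones.

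Section \ref{secA} contains the proof of Theorem \ref{thmA}, and Section \ref{secB} that of Theorem \ref{thmB}.

\tableofcontents

\section{Proof of Theorem \ref{thmA}}\label{secA}

Throughout, $c$ and $C$ are positive constants that may change from line to line. The first lemma is a variant of the standard cutoff proof that quadratic volume growth implies parabolicity, a result of Cheng-Yau \cite{CY}.

\begin{lem}\label{parabolic}
Let $M$ be an open manifold satisfying \eqref{subquad}, and let $P$ be the orthogonal projection onto a smooth subbundle of $TM$. Put $L=\mathrm{div}(P\nabla\,\cdot\,)$. If $U\in C^2(M)$ is nonnegative and $(LU)^+$ is integrable, then $\int_MLU\geq0$.
\end{lem}

\begin{proof}
Choose $R_i\to\infty$ with $R_i^{-2}\V(B_{R_i}(p))\to0$. Take Lipschitz functions $0\leq\eta_i\leq1$ that equal $1$ on $B_{R_i/2}(p)$, vanish outside $B_{R_i}(p)$, and have $|\nabla\eta_i|\leq2/R_i$. Then $\epsilon_i:=\|\nabla\eta_i\|_{L^2}$ is positive and tends to $0$. Integrating by parts and completing the square,
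\begin{align*}
\int_M\frac{\eta_i^2\,LU}{1+\epsilon_iU}
&=\int_M\left(\frac{\epsilon_i\eta_i^2|P\nabla U|^2}{(1+\epsilon_iU)^2}-\frac{2\eta_i\langle\nabla\eta_i,P\nabla U\rangle}{1+\epsilon_iU}\right)\\
&\geq-\frac1{\epsilon_i}\int_M|\nabla\eta_i|^2=-\epsilon_i.
\end{align*}
The integrands on the left are at most $(LU)^+$ and converge pointwise to $LU$, so Fatou's lemma gives the result.
\end{proof}

In the next two propositions, $(N,g)$ is a noncollapsed open manifold of dimension $m\geq3$ with $\Ric\geq0$. Fix $o\in N$ and write $r=d(o,\cdot)$. Let $G$ be the minimal positive Green function, normalized by $\Delta G=-\delta_o$. By the estimates of Li-Yau \cite[Theorem 5.2]{LY} and Cheng-Yau \cite{CY}, it exists and satisfies
\begin{equation}\label{green}
c\,r^{2-m}\leq G\leq Cr^{2-m},\qquad|\nabla\log G|\leq C/r.
\end{equation}

Set $a=\frac m{m-2}$. For a positive harmonic function $h$ on an open subset of $N$, let
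\[
T_h=\frac ah\Big(dh\otimes dh-\frac{|\nabla h|^2}m\,g\Big).
\]
Note that $\nabla^2h$ is trace free and $a^2(1-\frac1m)=\frac{a(a+1)}2$. Hence the Bochner formula gives
\begin{equation}\label{bochner}
\begin{split}
\Delta\big(h^{-a}|\nabla h|^2\big)
&\geq2h^{-a}\Big(|\nabla^2h|^2-\frac{2a}h\nabla^2h(\nabla h,\nabla h)+\frac{a(a+1)}{2h^2}|\nabla h|^4\Big)\\
&=2h^{-a}|\nabla^2h-T_h|^2.
\end{split}
\end{equation}
Fix a smooth function $u\geq0$ on $N$ such that
\[
u=G^{-a}|\nabla G|^2\quad\text{on }\{r>1\}.
\]
By \eqref{bochner} and \eqref{green}, we have $\Delta u\geq0$ and $u\leq Cr^{-2}G^{2-a}\leq CG$ on $\{r>1\}$.

\begin{prop}\label{mass}
The function $\Delta u$ is integrable, and $\int_N\Delta u<0$.
\end{prop}

\begin{proof}
Let $\zeta$ be a smooth nondecreasing function with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. The functions $\phi_t=\zeta(G/t)$ are smooth, have compact support, equal $1$ near $o$, and increase to $1$ as $t\downarrow0$. We take $t$ so small that $\{G\leq2t\}\subset\{r>1\}$, and define
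\[
A(t)=\int_N\zeta'(G/t)\,|\nabla G|^2\,\frac uG.
\]
Since $\Delta\phi_t=t^{-2}\zeta''(G/t)|\nabla G|^2$, monotone convergence on $\{r>1\}$ gives
\begin{equation}\label{derivative}
-A'(t)=\int_Nu\,\Delta\phi_t=\int_N\phi_t\,\Delta u\ \xrightarrow{\,t\to0\,}\ \int_N\Delta u\in(-\infty,\infty].
\end{equation}
From $\Delta G=-\delta_o$ we get
\[
\int_N\zeta'(G/t)|\nabla G|^2=t\int_N\langle\nabla\phi_t,\nabla G\rangle=t.
\]
As $u\leq CG$, it follows that $A(t)\to0$ as $t\to0$. On the other hand, $\V\{G\geq t\}\leq Ct^{-a}$ by \eqref{green} and Bishop's inequality. The Cauchy-Schwarz inequality therefore yields
\[
A(t)\geq(2t)^{-a-1}\int_N\zeta'(G/t)|\nabla G|^4\geq\frac{(2t)^{-a-1}\,t^2}{\int_N\zeta'(G/t)}\geq ct.
\]
By the mean value theorem, $A'(t_i)\geq c$ for some sequence $t_i\to0$. Thus the limit in \eqref{derivative} is at most $-c$, and in particular it is finite.
\end{proof}

\begin{rem}
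The quantity $A(t)/t$ is a smoothed form of the monotone area functional of \cite[Section 2]{Colding12}, where its exact limit is computed. We need only that the limit is positive, and for this the Cauchy-Schwarz inequality is enough.
\end{rem}

\begin{prop}\label{orbit}
Suppose that $N$ has no nonzero parallel vector field. For every compact set $K\subset N$ there are a bounded domain $\Omega$ and constants $C,R_0$ such that
\[
\|u\circ\sigma\|_{C^2(K)}\leq C\int_{\sigma\Omega}\Delta u
\]
for all isometries $\sigma$ of $N$ with $d(o,\sigma o)\geq R_0$.
\end{prop}

\begin{proof}
Exhaust $N$ by an increasing sequence of connected bounded smooth domains $\Omega_j\supset K\cup\{o\}$. The values at $o$ of the parallel fields on $\Omega_j$ form a decreasing sequence of subspaces of $T_oN$. A vector in all of them extends to a parallel field on $N$, so these subspaces are eventually zero. Fix $\Omega=\Omega_j$ carrying no nonzero parallel field. Then
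\begin{equation}\label{poincare}
\|X\|_{L^2(\Omega)}\leq C\|\nabla X\|_{L^2(\Omega)}
\end{equation}
for all smooth vector fields $X$ on $\overline\Omega$. Otherwise there would be fields with $\|X_i\|_{L^2}=1$ and $\|\nabla X_i\|_{L^2}\to0$, and by Rellich's theorem a subsequence would converge to a nonzero parallel field.

Put $h=(G\circ\sigma)/G(\sigma o)$, so that $h(o)=1$. Let $\delta\in(0,1)$. If $R_0$ is large, then $\sigma\overline\Omega\subset\{r>1\}$, so $h$ is harmonic near $\overline\Omega$, and \eqref{green} gives
\[
|\nabla\log h|\leq\delta,\qquad\tfrac12\leq h\leq2,\qquad|T_h|\leq a\delta|\nabla h|\quad\text{on }\Omega.
\]
Apply \eqref{poincare} to $X=\nabla h$:
\[
\|\nabla h\|_{L^2(\Omega)}\leq C\|\nabla^2h-T_h\|_{L^2(\Omega)}+Ca\delta\|\nabla h\|_{L^2(\Omega)}.
\]
Fix $\delta$, and with it $R_0$, so that $Ca\delta\leq\frac12$. Absorbing the last term and using \eqref{bochner}, we obtain
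\[
\int_\Omega|\nabla h|^2\leq C\int_\Omega\Delta\big(h^{-a}|\nabla h|^2\big).
\]
Interior estimates for harmonic functions, applied to $h$ minus its mean, give $\|\nabla h\|_{C^2(K)}\leq C\|\nabla h\|_{L^2(\Omega)}$. In particular $\|h^{-a}\|_{C^2(K)}\leq C$. All these constants are independent of $\sigma$, because $K$ and $\Omega$ are fixed. Consequently
\[
\big\|h^{-a}|\nabla h|^2\big\|_{C^2(K)}\leq C\int_\Omega|\nabla h|^2\leq C\int_\Omega\Delta\big(h^{-a}|\nabla h|^2\big).
\]
This is the assertion, since on $\Omega$ the function $u\circ\sigma$ is a positive constant multiple of $h^{-a}|\nabla h|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $M$ is flat, then $\tilde M=\R^n$ is noncollapsed. Conversely, assume that $\tilde M$ is noncollapsed, and let $\Gamma$ be the deck group. By de Rham's theorem \cite{deRham},
\[
\tilde M=\R^k\times N^m,
\]
where the parallel vector fields of $\tilde M$ span the first factor, and $N$ is simply connected and has no nonzero parallel field. In particular $m\neq1$. Isometries send parallel fields to parallel fields, so each $\gamma\in\Gamma$ is a product $(\gamma_1,\gamma_2)$ of isometries of the factors. If $m>0$, then $N$ has $\Ric\geq0$, and it is noncollapsed because $B_R((0,o))\subset B_R(0)\times B_R(o)$. We show that $m=0$.

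\medskip
\emph{Step 1: $m\geq3$ is impossible.} Take $u$ as above, and a smooth function $\psi\geq0$ on $\R^k$ supported in $B_1(0)$ with $\int\psi=1$. (If $k=0$, take $\psi=1$.) Define
\[
F(z,y)=\psi(z)u(y),\qquad U=\sum_{\gamma\in\Gamma}F\circ\gamma.
\]

We claim that the series converges in $C^2_{\mathrm{loc}}$. Fix a ball $D=B_\rho(0)\subset\R^k$ and a compact set $K\subset N$, and let $\Omega$ and $R_0$ be given by Proposition \ref{orbit}. The term $F\circ\gamma$ vanishes on $D\times N$ unless $\gamma_1D\subset D':=B_{2\rho+1}(0)$. Since $\Gamma$ acts properly discontinuously, all but finitely many $\gamma$ with $\gamma_1D\subset D'$ satisfy $d(o,\gamma_2o)\geq R_0$. For these $\gamma$,
\[
\|F\circ\gamma\|_{C^2(D\times K)}\leq C\int_{\gamma_2\Omega}|\Delta u|=\frac C{\V(D)}\int_{\gamma(D\times\Omega)}|\Delta u(y)|\,dz\,dy.
\]
The sets $\gamma(D\times\Omega)$ in question lie in $D'\times N$, and they have bounded overlap, again by proper discontinuity. So the right-hand sides add up to at most $C\int_N|\Delta u|$, which is finite by Proposition \ref{mass}. This proves the claim.

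Thus $U$ descends to a nonnegative $C^2$ function on $M$. The orthogonal projection $P$ of $T\tilde M$ onto $TN$ is $\Gamma$-invariant, so $P$ and $L=\mathrm{div}(P\nabla\,\cdot\,)$ descend as well. On $\tilde M$, the operator $L$ is the Laplacian in the variable $y$. Hence $LF=\psi\,\Delta u$ is integrable on $\tilde M$, and $LU=\sum_\gamma(LF)\circ\gamma$. Integrating over a fundamental domain, we find that $LU$ is integrable on $M$ and
\[
\int_MLU=\int_{\tilde M}LF=\int_N\Delta u<0.
\]
This contradicts Lemma \ref{parabolic}.

\medskip
\emph{Step 2: $m=2$ is impossible.} In this case $N$ has Gauss curvature $\kappa\geq0$. It is not the flat plane, so we may choose $o$ with $\kappa(o)>0$. The Cohn-Vossen inequality \cite{CV} states that $\int_N\kappa\leq2\pi$. Hence $N$ cannot contain infinitely many disjoint isometric copies of $B_1(o)$, and the set $\{\gamma_2o\mid\gamma\in\Gamma\}$ is bounded.

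We now count orbit points, as in Anderson \cite{Anderson}. Put $\tilde p=(0,o)$, and let $p$ be its image in $M$. Balls of a fixed small radius about the points $\gamma\tilde p$ are disjoint, have equal volume, and lie in $\R^{n-2}\times B$ for a bounded set $B\subset N$. So for $R\geq1$, at most $CR^{n-2}$ elements of $\Gamma$ satisfy $d(\tilde p,\gamma\tilde p)\leq2R$. Each fiber of the projection $B_R(\tilde p)\to B_R(p)$ therefore has at most $CR^{n-2}$ points, and
\[
cR^n\leq\V(B_R(\tilde p))\leq CR^{n-2}\,\V(B_R(p)).
\]
This contradicts \eqref{subquad}.

\medskip
Hence $m=0$ and $M$ is flat. A soul $S$ of $M$ is a compact totally convex submanifold without boundary \cite{CG}, of some codimension $d\geq1$. By total convexity, its preimage in $\R^n$ is an affine subspace. So the $R$-neighborhood of $S$ has volume $\omega_dR^d\,\V(S)$, and \eqref{subquad} forces $d=1$.
\end{proof}

\section{Linear growth harmonic functions}\label{secB}

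We apply Lemma \ref{parabolic} to the squared gradient of a harmonic function. This use of a Liouville property is standard; compare Li-Tam \cite{LT} and \cite[Section 4]{HH}.

\begin{proof}[Proof of Theorem \ref{thmB}]
On $\R\times N$, the first coordinate is a nonconstant harmonic function of linear growth. Conversely, let $f$ be such a function on $M$. The gradient estimate of \cite{CY} gives $|\nabla f|(x)\leq C(n)R^{-1}\sup_{B_R(x)}|f|$. Letting $R\to\infty$, we see that $|\nabla f|$ is bounded. The function $U=\sup_M|\nabla f|^2-|\nabla f|^2$ is nonnegative, and by the Bochner formula
\[
\Delta U\leq-2|\nabla^2f|^2\leq0.
\]
Lemma \ref{parabolic} with $P=\mathrm{id}$ gives $\int_M\Delta U\geq0$, so $\nabla^2f=0$. The flow of the parallel unit field $\nabla f/|\nabla f|$ then identifies $M$ isometrically with $\R\times N$, where $N$ is a level set of $f$. If $N$ were noncompact, it would have at least linear volume growth \cite{Yau}. Then $\V(B_R(p))\geq cR^2$ for large $R$, contrary to \eqref{subquad}.
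\end{proof}

\end{document}
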